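\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Cobl}{\mathcal{C}ob^3_{/l}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Khovanov's cobordism maps without movie moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bar-Natan's theorem that the Khovanov complex of a tangle is functorial under cobordisms, up to homotopy and sign, over the integers and in his original category. The proof does not use the Carter--Saito theorem, checks no movie moves and needs no formulas for the Reidemeister maps. It rests on two observations. A union of discs bounded by an unlink can induce only one map, up to sign. And a cobordism, even at a bad moment of an isotopy, can be cut into such unions of discs.
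\end{abstract}

\section{Introduction}

A knotted surface is usually presented to an invariant as a movie of diagrams. One surface has many movies, so somebody has to show that they all give the same answer. The customary way is to classify the accidents that can happen to a movie during an isotopy, and then to go down the list.

For Khovanov homology \cite{Kh1} the list is the one of Carter and Saito \cite{CS}: fifteen movie moves, most of them with several variants. Jacobsson \cite{Ja} checked it by computation. Khovanov \cite{Kh2} and Bar-Natan \cite{BN1} saw that most of the moves hold because the complexes involved have only the automorphisms $\pm1$, and they treated the remaining moves by further arguments. The later proofs that we know of, such as \cite{CMW,Bl,ETW,LLS} and the recent account \cite{Ha}, also begin with the list.

Here we prove the most general form of Bar-Natan's result, \cite[Theorem 5]{BN1}, without the classification and without the checking. Only definitions are taken from \cite{BN1}; in particular, we prove invariance under the Reidemeister moves along the way.

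\subsection{Summary for experts}

\subsubsection{Why is no list needed?}

Call a surface in a $4$--ball \emph{plain} if its components are discs and its boundary is an unlink. The map of a plain movie generates an infinite cyclic group that depends only on the first and last frames (Theorem~\ref{thm:plain}). Hence two plain movies with the same ends induce the same map, up to sign.

Now stop an isotopy at any moment. The surface $\Sigma$ that we see need not have a movie. But over a small rectangle in the plane of projection, and for a short time, it is a stack of unknotted discs at different heights, and so it is plain. Plainness survives perturbation. Therefore any two movies near $\Sigma$ agree rectangle by rectangle, and the induced map is locally constant along the isotopy. We never have to find out which accident happened to $\Sigma$.

\subsubsection{What is borrowed?}

The algebra is assembled from known ideas. Comparing two maps by showing that both generate one cyclic group is due to Khovanov \cite{Kh2} and Bar-Natan \cite{BN1}, and the count in Lemma~\ref{lem:count} is Bar-Natan's. The work closest to Theorem~\ref{thm:plain} is that of Clark, Morrison and Walker \cite{CMW}, who used duality to show that the space of maps is one-dimensional when the two ends join to an unlink. Finding the remaining scalar in Lee's theory \cite{Lee} is Blanchet's idea \cite{Bl}; see also \cite{ETW,Sa}. Lemma~\ref{lem:lee} is an integral form of results of Lee and Rasmussen \cite{Ra}, proved with the colourings of \cite{We,BM}. Section~\ref{sec:reid} uses delooping and cancellation \cite{BN2,Na}, and the cone argument of \cite{BN1}.

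What is new, as far as we know, is the replacement of the movie move theorem by the cutting argument of Sections~\ref{sec:cut} and~\ref{sec:proof}.

\subsection{The plan}

Section~\ref{sec:frame} recalls the definitions and states the theorem. Section~\ref{sec:tools} sets up two small tools, and Section~\ref{sec:reid} deals with the Reidemeister moves. The two observations are proved in Sections~\ref{sec:plain} and~\ref{sec:cut} and combined in Section~\ref{sec:proof}.

\section{The frame}\label{sec:frame}

\subsection{Complexes}

Let $D$ be a disc and $B\subset\partial D$ a finite set. A \emph{smoothing} is a compact $1$--manifold in $D$ with boundary $B$. Smoothings are the objects of the category $\Cobl(B)$. A morphism $S\to S'$ is an integer combination of surfaces embedded in the can $D\times[0,1]$ with boundary $S\times0\,\cup\,B\times[0,1]\,\cup\,S'\times1$. These are taken modulo isotopy rel boundary and three relations:
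\begin{itemize}
\item[(S)] A surface with a sphere component is $0$.
\item[(T)] A closed torus component may be replaced by the factor $2$.
\item[(4Tu)] If a surface $C$ meets a ball in four discs around a central region, and $C_{jk}$ is $C$ with discs $j$ and $k$ joined by a tube, then $C_{12}+C_{34}=C_{13}+C_{24}$.
\end{itemize}
The degree $\deg C=\chi(C)-|B|/2$ is additive under gluing. We allow formal direct sums and formal shifts; as a morphism $S\{m\}\to S'\{m'\}$, the surface $C$ has degree $\deg C+m'-m$.

A \emph{planar arc diagram} $A$ is a disc with some holes, carrying disjoint arcs and circles. Filling the holes defines an operation $A(\cdot,\dots,\cdot)$ on tangle diagrams, smoothings and surfaces. It extends to complexes, chain maps and homotopies by the usual formulas for tensor products. If $S_0$ and $S_1$ are the $0$-- and $1$--smoothings of a crossing, its complex is
\begin{equation}\label{eq:crossing}
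\underline{S_0\{1\}}\longrightarrow S_1\{2\}\quad\text{(positive crossing)},\qquad
S_0\{-2\}\longrightarrow\underline{S_1\{-1\}}\quad\text{(negative crossing)}.
\end{equation}
The arrows are saddles, and homological degree $0$ is underlined. An oriented tangle diagram $T$ is a planar arc diagram filled with crossings, and $\Kh(T)$ is the same planar arc diagram filled with the complexes \eqref{eq:crossing}. Different orderings of the crossings are identified by the Koszul sign rule. By associativity, $\Kh$ commutes with planar operations.

We write $[T,T']_k$ for the group of homotopy classes of chain maps $\Kh(T)\to\Kh(T')$ of degree $k$. Equalities of chain maps are always meant up to homotopy.

\subsection{Movies}

A \emph{cobordism} is a smooth compact oriented surface $\Sigma$ properly embedded in $D\times(-1,1)\times[0,1]$. The coordinates are $(x,y)\in D$, the height $z$ and the time $t$. ``Vertical'' means parallel to $\partial_z$, and ``projection'' means projection to $D$. The slice at time $t$ is $\Sigma_t$. The end slices project to diagrams. Near $t=0$ and $t=1$ the slices are constant, and near $\partial D$ they are fixed radial segments ending at $B$. Isotopies are fixed near the boundary, which by uniqueness of collars is no restriction.

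A \emph{movie} is a generic cobordism. Its projected slices, or \emph{frames}, change by planar isotopy, except at finitely many times when a Reidemeister move, birth, death or saddle occurs in its standard nondegenerate form. By general position, every cobordism can be approximated by movies. Also, an isotopy of tangles that starts and ends at diagrams can be approximated, rel ends, by a movie of Reidemeister moves. This is Reidemeister's theorem; see \cite{Qu} for a smooth proof.

A planar isotopy, birth, death or saddle sweeps out surfaces between corresponding smoothings, and so gives a chain map. For each Reidemeister move choose a degree $0$ homotopy equivalence between the complexes of its two small tangles, and extend it to larger diagrams by planar operations. Composing these maps along a movie $M\colon T\to T'$ gives
\[
\Kh(M)\in[T,T']_{\chi(M)-|B|/2}.
\]
This construction turns concatenation into composition. It also commutes with planar operations, because maps supported in different discs commute.

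\subsection{Statement}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For each Reidemeister move, a degree $0$ homotopy equivalence between the complexes of its two small tangles exists, and it is unique up to homotopy and sign.
\item If the movies $M$ and $M'$ are isotopic, then $\Kh(M)=\pm\Kh(M')$.
\end{enumerate}
Thus $\Kh$ is a degree preserving functor from tangle cobordisms modulo isotopy to complexes over $\Cobl$ with maps modulo homotopy and sign, and it commutes with all planar operations.
\end{theorem}

In the language of \cite{BN1}, the last sentence says that $\Kh$ is a degree preserving canopoly morphism $\mathcal{C}ob^4_{/i}\to\operatorname{Kob}_{/\pm h}$. By the uniqueness in (1), it is the same one as there.

\section{Two colours and a count}\label{sec:tools}

A \emph{colouring} of a smoothing or a surface assigns a sign $\pm1$ to each component. Let $\Lambda(S)$ be the free module over the Gaussian integers $\Z[i]$ on the colourings of $S$. For a surface $C\colon S\to S'$, let $\Lambda(C)$ be the matrix whose entry at a pair of colourings of $S$ and $S'$ is
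\[
\sum i^{\,\deg C_-}.
\]
The sum is over the colourings of $C$ that extend the given pair, and $C_-$ is the union of the negative components, regarded as a morphism in its own right.

Since degree is additive, $\Lambda$ respects composition. It never changes the colours of the points of $B$, and it turns planar operations into tensor products, summed over matching boundary colours. It also respects the relations. A sphere gives $1+i^2=0$ and a torus gives $1+1=2$. If a colouring of $C$ gives the four discs in (4Tu) the colours $a_1,\dots,a_4$, then a tube from disc $j$ to disc $k$ multiplies its contribution by $(a_j+a_k)/2$, so both sides of (4Tu) agree. Hence $\Lambda$ is a functor on $\Cobl(B)$.

\begin{lemma}\label{lem:count}
Suppose that the smoothings $S$ and $S'$, together with $B\times[0,1]$, form $c$ circles on the boundary of the can. Then the morphisms $S\to S'$ of degree $c-|B|/2$ form an infinite cyclic group, generated by $c$ disjoint discs.
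\end{lemma}

\begin{proof}
A connected surface with $b$ boundary circles, other than a sphere, has $\chi\le b$, with equality only for the disc and the torus. So by (S) and (T), a surface with $\chi=c$ is a multiple of a union of $c$ discs. In a $3$--ball such a union is determined up to isotopy by its boundary, by the innermost disc argument and Alexander's theorem that spheres bound balls. It has infinite order, because its matrix under $\Lambda$ has the entry $1$ at the all-positive colourings.
\end{proof}

\section{The Reidemeister moves}\label{sec:reid}

We prove the existence part of Theorem~\ref{thm:main}(1). Let $S^\circ$ be a smoothing $S$ with a small circle added beside one of its strands. Let $\iota$ and $\epsilon$ be the birth and death of the circle, and let $\Delta$ and $m$ split it off the strand and merge it back. Then $m\iota=\epsilon\Delta=1$ by isotopy, and $\epsilon\iota=0$ by (S). Apply (4Tu) to $\iota\epsilon$, with discs $1$ and $2$ on its two caps and discs $3$ and $4$ on the sheet swept out by the strand. The result is $1+\iota m\Delta\epsilon=\iota m+\Delta\epsilon$. These identities say that
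\begin{equation}\label{eq:deloop}
(\iota,\Delta)\colon S\{1\}\oplus S\{-1\}\longrightarrow S^\circ
\end{equation}
is an isomorphism, with inverse $(m-m\Delta\epsilon,\ \epsilon)$. So the split is an isomorphism onto the second summand, and a merge with any strand is an isomorphism on the first.

Recall also cancellation. If a component $X\to X'$ of the differential $d^r$ between direct summands is invertible, a change of basis splits off $X\to X'$ as a contractible summand. Up to homotopy, $X$ and $X'$ may then be deleted, and among the remaining components only those of $d^r$ change.

\medskip\noindent\textbf{The move R1.}
The complex of a kink on an arc $S$ is
\[
\underline{S^\circ\{1\}}\xrightarrow{\ m\ }S\{2\}\qquad\text{or}\qquad S\{-2\}\xrightarrow{\ \Delta\ }\underline{S^\circ\{-1\}}.
\]
In either case, \eqref{eq:deloop} and one cancellation leave $\underline S$.

\medskip\noindent\textbf{The move R2.}
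Let $I$ be the crossingless side of the move, and $E$ the other crossingless pairing of its four ends. The complex of the side with two crossings is
\[
E\{-1\}\longrightarrow\underline{I\oplus E^\circ}\longrightarrow E\{1\}.
\]
Up to sign, the map into $E^\circ$ is a split and the map out of it is a merge. Decompose $E^\circ$ by \eqref{eq:deloop}, using that split. The two summands cancel the two outer terms, leaving $\underline I$.

\medskip\noindent\textbf{The move R3.}
Both sides have the same numbers of positive and negative crossings, so we may ignore orientations and the overall shifts that they cause. In braid notation, put $\beta=\sigma_1\sigma_2$. Up to rotation the move is $\beta\sigma_1^{\pm1}\leftrightarrow\sigma_2^{\pm1}\beta$. Take the plus sign. Let $e_j$ be the cup-cap smoothing of $\sigma_j$, and $s_j\colon1\to e_j$ the saddle. The complexes of the two sides are the cones of
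\[
\beta s_1\in[\beta,\beta e_1]_{-1}\qquad\text{and}\qquad s_2\beta\in[\beta,e_2\beta]_{-1}.
\]
By Lemma~\ref{lem:count}, $s_j$ generates $[1,e_j]_{-1}\cong\Z$. By R2, multiplication by $\beta$ on either side is an equivalence of homotopy categories, with inverse given by $\beta^{-1}$. So the two displayed maps are generators of infinite cyclic groups. One R2 move turns each of $\beta e_1$ and $e_2\beta$ into $e_2e_1$, which gives a degree $0$ equivalence $\phi\colon\Kh(\beta e_1)\to\Kh(e_2\beta)$. Then $\phi\circ\beta s_1$ and $s_2\beta$ generate the same group, so they agree up to sign, and the cones are homotopy equivalent. For the minus sign, reverse the saddles. \qed

\section{Plain movies have no choice}\label{sec:plain}

\subsection{Statement}

Recall that a surface in a $4$--ball is \emph{plain} if its components are discs and its boundary is an unlink.

\begin{theorem}\label{thm:plain}
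If $M\colon T\to T'$ is a plain movie with $c$ components, then $[T,T']_{c-|B|/2}$ is infinite cyclic, and $\Kh(M)$ generates it. This holds for every choice of the Reidemeister equivalences.
\end{theorem}

The movie of a single Reidemeister move, in its own small disc, is plain: its tangle is a stack of unknotted arcs, whose double is an unlink. So Theorem~\ref{thm:plain} gives the uniqueness part of Theorem~\ref{thm:main}(1). In particular $\pm\Kh(M)$ does not depend on the discs in which we view the moves, and it is natural under planar isotopies.

\subsection{Proof}

\begin{lemma}\label{lem:lee}
The homology of $\Lambda\Kh(T)$ is free, with a basis indexed by all the orientations of the underlying tangle. For a movie $M\colon T\to T'$, the $(o,o')$ entry of the induced map is a sum of units of $\Z[i]$, one for each orientation of the surface $M$ that restricts to $o$ and $o'$.
\end{lemma}

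\begin{proof}
A coloured smoothing of $T$ colours the edges of $T$, and the differential preserves these colours. So $\Lambda\Kh(T)$ is a direct sum over edge colourings, and each summand is a tensor product with one factor for each crossing. If the four edges at a crossing have one colour, the factor is $\Z[i]\to\Z[i]$ with a unit as differential, which is contractible. If both strands change colour at the crossing, exactly one smoothing fits, and the factor is $\Z[i]$. Otherwise no smoothing fits, and the factor is $0$.

The homology therefore has as a basis the edge colourings in which both strands change colour at every crossing. Shade the regions of $T$ like a chessboard, keeping a fixed point of $\partial D\setminus B$ white. Orient each edge so that black is on its left exactly when the edge is positive. This identifies our colourings with the orientations of $T$.

The second claim is preserved by matrix multiplication. So by the K\"unneth formula it suffices to prove it for a single move in its own small disc. For a planar isotopy, birth, death or saddle it is the definition of $\Lambda$. In a Reidemeister move, both tangles consist of arcs, joining the same pairs of endpoints. An orientation is then determined by the colours of the endpoints, which every morphism preserves. So the isomorphism on homology is diagonal, and its diagonal entries are units.
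\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
The diagrams $T\times0$ and $T'\times1$ and the lines $B\times[0,1]$ form a diagram $L$ of the link $\partial M$ on the boundary sphere of the can. In it $T$ appears mirrored. Deform the can so that all of $L$ lies in the face $t=1$. A surface from a smoothing of $T$ to a smoothing of $T'$ becomes a surface from $\emptyset$ to the corresponding smoothing of $L$. This bijection respects the relations and raises degrees by $|B|/2$.

Precomposing with a saddle of $T$ becomes postcomposing with the reversed saddle. Reversing the arrow in \eqref{eq:crossing} and negating both gradings gives the complex of the mirror crossing. Since any two ways of making the faces of a cube anticommute give isomorphic complexes, we obtain an isomorphism of complexes
\[
\Hom(\Kh(T),\Kh(T'))\cong\Hom(\emptyset,\Kh(L)).
\]
Take homology in homological degree $0$. As $L$ is a diagram of the $c$--component unlink, Section~\ref{sec:reid} and Lemma~\ref{lem:count} give
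\[
[T,T']_{c-|B|/2}\cong[\emptyset,L]_c\cong[\emptyset,\ c\text{ disjoint circles}]_c\cong\Z .
\]
Write $\Kh(M)=\lambda g$, where $g$ is a generator and $\lambda\in\Z$. Since $M$ has no closed components, its orientation is determined by those of its ends. By Lemma~\ref{lem:lee}, the matrix induced by $\Kh(M)$ has an entry that is a unit. This entry is divisible by $\lambda$, so $\lambda=\pm1$.
\end{proof}

\section{Cutting a cobordism into plain pieces}\label{sec:cut}

There is no algebra in this section. ``Critical'' refers to the function $t$ on a cobordism.

\subsection{Tame cobordisms}

\begin{definition}
A cobordism $\Sigma$ is \emph{tame} if the following hold.
\begin{enumerate}
\item[(a)] Each critical point is nondegenerate, or of the birth--death type $\pm u^2+v^3$.
\item[(b)] If $\partial_z$ is tangent to $\Sigma$ at a critical point, the Hessian of $t$ is nonzero on $\partial_z$.
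\item[(c)] If two noncritical points of a slice have nonvertical tangents and the same projection, the two projected branches do not agree to third order.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
Isotopic movies are isotopic through tame cobordisms.
\end{lemma}

\begin{proof}
Movies are tame. In a one-parameter family of surfaces, points have $3$ degrees of freedom, and pairs of points on the same surface have $5$. A failure of (a) or (b) imposes at least $4$ conditions on the jet at a point: two for being critical, and two more. A failure of (c) imposes $6$ conditions at a pair: equality of $x$, $y$ and $t$, and of three derivatives. The multijet transversality theorem \cite[Chapter II, \S4]{GG} says that a generic map has jets and multijets transverse to given submanifolds. So a small perturbation of the isotopy, fixed at its ends and near the boundary, avoids all these failures.
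\end{proof}

\subsection{The cut}

\begin{lemma}\label{lem:cut}
Let $\Sigma$ be tame and let $\tau\in[0,1]$. There are disjoint rectangles $U_1,\dots,U_d$ in the interior of $D$ with the following properties.
\begin{enumerate}
\item Outside the interiors of the $U_j$, the slice $\Sigma_\tau$ has no critical points, and its projection is an embedding. The image is a planar arc diagram $A$, transverse to the sides of the $U_j$ and missing their corners.
\item For every sufficiently short closed interval $J$ that is a neighbourhood of $\tau$ in $[0,1]$, each piece $\Sigma\cap(U_j\times[-1,1]\times J)$ is plain.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\Sigma_\tau$. There are finitely many critical points, so we may choose the $x$ and $y$ axes so that no tangent plane at a critical point contains both $\partial_y$ and $\partial_z$. Let $Z\subset D$ be the set of points over which $G$ has a critical point, a vertical tangent, or more than one point. It is a compact subset of the interior of $D$.

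\medskip\noindent\textbf{Where to cut.}
By Sard's theorem, almost every number $\alpha$ is a regular value of $x$ on the smooth part of $G$. The line $x=\alpha$ is then transverse to the projection of $G$, and no vertical tangent lies over it. The points of $Z$ that do not come from vertical tangents are countable, because the pairs in (c) are isolated. So almost every such line misses $Z$, and the same holds for $y$. We use only rectangles bounded by such lines and with corners off the projection of $G$. Almost every rectangle qualifies.

\medskip\noindent\textbf{What lies over a point.}
Fix $p\in Z$, and let $K$ be the part of $G$ over $p$. Call $q\in K$ \emph{steep} if it is not critical and $dz\ne0$ on $G$ at $q$. A point $q\in K$ that is not steep is of one of two kinds.
\begin{itemize}
\item[(i)] $\partial_z$ is not tangent to $\Sigma$ at $q$. Then forgetting $z$ embeds a neighbourhood of $q$ in $\Sigma$.
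\item[(ii)] $\partial_z$ is tangent to $\Sigma$ at $q$, and $q$ is critical. Centre the coordinates at $q$. Then $(x,z)$ are local coordinates on $\Sigma$, so forgetting $y$ embeds a neighbourhood of $q$. By (b),
\[
t-\tau=\gamma z^2+O(x^2+|xz|+|z|^3),\qquad\gamma\ne0 .
\]
So on $G$ near $q$ we have $z=O(|x|)$, and hence also $y=O(|x|)$.
\end{itemize}
In both cases $q$ is isolated in $K$. The points that are not steep form a closed set, so there are finitely many of them, and the steep points form a compact set. On that compact set $z$ is injective, and it is a local coordinate on $G$. Hence $z$ embeds a neighbourhood $W$ in $G$ of the set of steep points. Each remaining point $q$ has a small neighbourhood $W_q$ in $G$ which, by (a), is an arc, a point, a cross or a cusp. Shrink $W$ and the $W_q$ until their sets of heights are pairwise disjoint.

\medskip\noindent\textbf{Small rectangles give plain pieces.}
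Let $U$ be a rectangle so close to $p$ that the part $G_U$ of $G$ over $U$ lies in $W\cup\bigcup W_q$. If a critical point lies over $p$, take $U$ around $p$, and much narrower in $x$ than in $y$. Then, for $q$ of kind (ii), the estimate $y=O(|x|)$ keeps $W_q$ away from the two sides of $U$ on which $y$ is constant.

The graph $G_U$ is finite and has no cycles. For short $J$, the piece $P$ of $\Sigma$ in the box $U\times[-1,1]\times J$ deformation retracts onto $G_U$, along a gradient of $t$ tangent to the walls. So the components of $P$ are discs.

The piece $P$ falls into parts, one for each arc of $G_U\cap W$ and one for each $W_q$. They are separated by levels $z=\text{const}$, which meet the boundary of the box in $2$--spheres. So it suffices to show that the boundary of each part is an unlink.

For an arc in $W$, the boundary is the double of an arc on which $z$ is monotone. This is a one-bridge knot, hence an unknot. For $W_q$, put $w=z$ in case (i) and $w=y$ in case (ii). The part misses the two faces of the box on which $w$ is constant, and forgetting $w$ embeds it in a $3$--dimensional box. So its boundary has a crossingless diagram on the boundary sphere of that box, and it is an unlink. Thus $P$ is plain.

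\medskip\noindent\textbf{Assembly.}
Choose disjoint rectangles of this kind around the projections of the critical points of $G$. The rest of $Z$ is compact and disjoint from them. Each of its points has a neighbourhood in which every rectangle gives a plain piece. So we may cover it by those cells of a sufficiently fine grid that meet it. The grid lines miss $Z$, so we can shrink these cells slightly to make them disjoint. All of $Z$ now lies in the interiors of our rectangles, which gives (1).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to prove Theorem~\ref{thm:main}(2). We claim that \emph{every tame cobordism $\Sigma$ has a neighbourhood in which all movies induce the same map, up to sign}. This suffices. Join two isotopic movies by a path of tame cobordisms, as in Lemma~\ref{lem:tame}, and cover the path by such neighbourhoods. Movies are dense, so overlapping neighbourhoods carry the same map.

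To prove the claim, choose regular values $0=t_0<\dots<t_n=1$ so that each interval $[t_{k-1},t_k]$ comes with rectangles $U_j$ and a planar arc diagram $A$ as in Lemma~\ref{lem:cut}. That is, the pieces over the $U_j$ are plain, and outside the $U_j$ the slices project to planar arc diagrams close to $A$. To get these intervals, first take one around each critical value, and then subdivide the rest finely. Near a regular value the pieces are products, so they stay plain on subintervals. All the cuts are transverse to $\Sigma$, so these properties hold for every cobordism close enough to $\Sigma$.

Let $M$ and $M'$ be two movies close to $\Sigma$, and let $M_k$ and $M'_k$ be their parts over $[t_{k-1},t_k]$. After reparametrizing time slightly, no move of either occurs at any $t_k$. Their slices at time $t_k$ are both close to $\Sigma_{t_k}$. Join the first to the second by an isotopy that stays close to $\Sigma_{t_k}$, and perturb it to a movie $\rho_k$. Take $\rho_0$ and $\rho_n$ to be constant. The movies
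\[
N=\rho_k\circ M_k\qquad\text{and}\qquad N'=M'_k\circ\rho_{k-1}
\]
have the same first frame and the same last frame.

Outside the $U_j$, all their frames are close to $A$. Make them equal to $A$ there by a small planar isotopy that preserves the $U_j$ and depends continuously on the frame. This changes $\Kh(N)$ and $\Kh(N')$ by the same isomorphisms at the two ends. Now $N=A(N_1,\dots,N_d)$ and $N'=A(N'_1,\dots,N'_d)$. The movies $N_j$ and $N'_j$ have the same ends. Each is a plain piece with the track of an isotopy attached, so each is plain. By Theorem~\ref{thm:plain}, $\Kh(N_j)=\pm\Kh(N'_j)$ for every $j$. Applying $A$ gives
\[
\Kh(\rho_k)\,\Kh(M_k)=\pm\Kh(M'_k)\,\Kh(\rho_{k-1}).
\]
Using this for $k=n,\dots,1$ in turn gives $\Kh(M)=\pm\Kh(M')$. \qed

\section{Odds and ends}

\subsection{If the list is granted}
Both sides of every Carter--Saito movie move are plain; that their boundaries are unlinks was noted in \cite{CMW}. A reader who is willing to quote \cite{CS} may therefore stop at the end of Section~\ref{sec:plain}. Theorem~\ref{thm:plain} verifies all fifteen moves at once, with all their orientations, mirror images and time reversals.

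\subsection{Other targets}
We worked with embedded surfaces, without dots and without inverting $2$. The theorem therefore passes, by applying a functor, to the versions with abstract or dotted surfaces, and to Khovanov's and Lee's homologies. We have not tried to remove the sign. Sano \cite{Sa} does so by normalizing units like those in Lemma~\ref{lem:lee}.

\end{document}
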